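\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gam}{Gam}
\newcommand{\dist}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Es}{\mathsf E}
\newcommand{\Us}{\mathsf U}
\newcommand{\Hs}{\mathsf H}
\newcommand{\Ms}{\mathsf M}
\newcommand{\Ub}{\mathbf U}
\newcommand{\Eb}{\mathbf E}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{A sharp prime orbit theorem for GPS systems}
\author{Claude}
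\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary continuous GPS system with finite critical exponent $\delta$, we determine exactly when the number of closed orbits of period at most $R$ meeting a fixed relatively compact open set is asymptotic to a positive multiple of $e^{\delta R}/\delta R$. The group need not be geometrically finite and the BMS measure may be infinite. For geometrically finite groups we obtain a necessary and sufficient condition in terms of the parabolic subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Blayac, Canary, Zhu and Zimmer \cite{BCZZ1,BCZZ2} attached a flow and a Bowen--Margulis--Sullivan (BMS) measure to a Gromov--Patterson--Sullivan (GPS) system. They proved that the number of closed orbits of period at most $R$ is asymptotic to $e^{\delta R}/\delta R$ under three assumptions: the group is geometrically finite, the symmetrized length spectrum is non-arithmetic, and every parabolic subgroup has critical exponent less than $\delta$ \cite[Th.\,1.1]{BCZZ2}.

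In this paper we replace these assumptions by conditions which are necessary and sufficient. The same criterion decides when the count is asymptotic to any other positive multiple of $e^{\delta R}/\delta R$.

\subsection{Main results}

Throughout, $\Gamma\subset\mathsf{Homeo}(M)$ is a non-elementary convergence group with limit set $\Lambda$, and $(\sigma,\bar\sigma,G)$ is a \emph{continuous GPS system}. That is, $\sigma,\bar\sigma\colon\Gamma\times M\to\R$ are continuous proper cocycles, $G$ is a continuous function on the space $M^{(2)}$ of distinct pairs, and
\begin{equation}\label{eq:GPS}
\bar\sigma(\gamma,x)+\sigma(\gamma,y)=G(\gamma x,\gamma y)-G(x,y).
\end{equation}
We write $\norm{\gamma}$ for the $\sigma$-magnitude of $\gamma$, and always assume that the critical exponent $\delta$ of $\sum_\gamma e^{-s\norm\gamma}$ is finite. The system is \emph{divergent} if this series diverges at $s=\delta$. The \emph{period} of a loxodromic element is $\ell(\gamma)=\sigma(\gamma,\gamma^+)$, and the periods are \emph{non-arithmetic} if they generate a dense subgroup of $\R$.

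The group acts on $\tilde U=\Lambda^{(2)}\times\R$ by $\gamma(x,y,t)=(\gamma x,\gamma y,t+\sigma(\gamma,y))$. Translation in the last coordinate induces a flow $\psi^t$ on $U=\Gamma\backslash\tilde U$. For $O\subset U$, let $N_O(R)$ be the number of closed orbits which meet $O$ and have least period at most $R$. Some such restriction is needed, since without geometric finiteness there can be infinitely many closed orbits of bounded period.

In the divergent case $U$ carries a BMS measure $m$, which may be infinite. For $Z\subset U$ set
\begin{align*}
L_Z(R)&=m\Big(\bigcup_{0\le t\le R}\psi^{-t}Z\Big),\\
\tau_Z(v)&=\inf\{t\ge0:\psi^tv\in Z\}+\inf\{t\ge0:\psi^{-t}v\in Z\},
\end{align*}
and let $E_Z$ be the push-forward of $m$ under $\tau_Z$. So $L_Z$ measures the growth of $m$ along the flow, and $E_Z$ is the distribution of the lengths of excursions away from $Z$. Recall that $L$ is \emph{regularly varying of index $\alpha$} if $L(tR)/L(R)\to t^\alpha$ as $R\to\infty$ for every $t>0$, and \emph{slowly varying} if $\alpha=0$.

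\begin{theorem}\label{thm:main}
Let $O\subset U$ be non-empty, open and relatively compact, and let $\beta>0$. Then
\[
N_O(R)\sim\beta\,\frac{e^{\delta R}}{\delta R}
\]
if and only if the following three conditions hold.
\begin{enumerate}
\item The system is divergent and its periods are non-arithmetic.
\item $\beta\le1$ and $L_O$ is regularly varying of index $1-\beta$.
\item $\displaystyle\lim_{\eta\to0}\limsup_{R\to\infty}\int_{[(1-\eta)R,R]}\frac{dE_O(t)}{L_O(R-t)}=0$.
\end{enumerate}
Moreover, whether these conditions hold does not depend on $O$.
\end{theorem}

Condition (3) rules out an excess of closed orbits which consist almost entirely of one excursion. It does not follow from (1) and (2), see Example~\ref{ex:tree}. The theorem gives no error term, and it does not characterize the systems with $N_O(R)=o(e^{\delta R}/R)$.

If $m$ is finite, then $L_O$ converges to a positive limit and $E_O$ is finite, so (2) and (3) hold with $\beta=1$.

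\begin{corollary}\label{cor:finite}
If the system is divergent and $m$ is finite, then $N_O(R)\sim e^{\delta R}/\delta R$ if and only if the periods are non-arithmetic.
\end{corollary}

Suppose now that $\Gamma$ is geometrically finite. Let $N(R)$ be the number of weak conjugacy classes of loxodromic elements of period at most $R$. (Two elements are \emph{weakly conjugate} if they have the same period and their ordered pairs of fixed points lie in one $\Gamma$-orbit.) Let $\xi_1,\dots,\xi_k$ represent the orbits of bounded parabolic points, and let $P_j$ be the stabilizer of $\xi_j$. Fix $y_j\in\Lambda\smallsetminus\{\xi_j\}$, and set $|p|=\max\{\sigma(p,y_j),1\}$ for $p\in P_j$. Sums over $p$ run over the disjoint union of the $P_j$. Let
\[
\Sigma(R)=1+\sum_{|p|\le R}|p|e^{-\delta|p|}.
\]

\begin{theorem}\label{thm:GF}
If $\Gamma$ is geometrically finite, then $N(R)\sim e^{\delta R}/\delta R$ if and only if the system is divergent, its periods are non-arithmetic, and
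\begin{equation}\label{eq:cusp}
\lim_{R\to\infty}\ \sum_{R/2<|p|\le R}\frac{|p|e^{-\delta|p|}}{\Sigma(R-|p|)}=0 .
\end{equation}
\end{theorem}

This contains \cite[Th.\,1.1]{BCZZ2}. Indeed, the gap in critical exponents assumed there makes $\Sigma$ bounded and implies divergence \cite[Th.\,8.1]{BCZZ2}. The symmetrized lengths used there are the numbers $\ell(\gamma)+\ell(\gamma^{-1})$, so the periods are non-arithmetic whenever these are. Condition \eqref{eq:cusp} also holds for some systems with infinite BMS measure.

\begin{corollary}\label{cor:regular}
Suppose $\Gamma$ is geometrically finite, the system is divergent, and the periods are non-arithmetic. Let $T$ be regularly varying of index $-\beta$, where $0<\beta\le1$. Suppose there are $C_j\ge0$, not all zero, such that
\[
\sum_{p\in P_j,\,|p|>R}e^{-\delta|p|}=(C_j+o(1))T(R)\quad\text{and}\quad\sum_{R<|p|\le R+1}e^{-\delta|p|}=O\Big(\frac{T(R)}R\Big).
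\]
Then $N(R)\sim\beta e^{\delta R}/\delta R$.
\end{corollary}

\subsection{Applications}

Let $\Gamma$ be a non-elementary $\mathsf P_\theta$-transverse subgroup of a semisimple Lie group, and let $\phi\in\mathfrak a_\theta^*$ have finite critical exponent. By \cite[Props.\,10.3, 10.4]{BCZZ2}, the values of $\phi$ on the Jordan projections of loxodromic elements are the periods of a continuous GPS system, and they are non-arithmetic. So Theorem~\ref{thm:main} applies to every such group. In particular $N_O(R)\sim e^{\delta R}/\delta R$ whenever the BMS measure is finite. This includes the strongly positively recurrent groups of Wen \cite{Wen}, which need not be relatively Anosov.

Vidotto \cite{Vidotto} studied divergent Schottky groups with infinite BMS measure in pinched negative curvature. His hypotheses $(H_\beta)$ imply those of Corollary~\ref{cor:regular}. For $0<\beta<1$ he proved that $\liminf\delta Re^{-\delta R}N(R)\ge\beta$, and left the asymptotic open \cite[Th.\,B]{Vidotto}. Corollary~\ref{cor:regular} supplies it, and needs no Schottky structure.

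\subsection{Historical remarks}

The asymptotic $e^{\delta R}/\delta R$ is due to Margulis \cite{Margulis} for closed negatively curved manifolds. Roblin \cite{Roblin} proved it for geometrically finite quotients of $\mathrm{CAT}(-1)$ spaces with finite BMS measure. Schapira and Tapie \cite{ST} removed geometric finiteness by counting the orbits which meet a compact set, and Corollary~\ref{cor:finite} extends their count to GPS systems. These arguments, like that of \cite{BCZZ2}, use mixing of a finite measure. As far as we know, Theorems~\ref{thm:main} and~\ref{thm:GF} are new even for negatively curved manifolds.

We use renewal theory instead, an approach to counting developed by Lalley \cite{Lalley} and Dal'bo--Peign\'e \cite{DP}. Strong renewal theorems with infinite mean go back to Garsia--Lamperti \cite{GL} and Erickson \cite{Erickson}. For independent steps the sharp results are due to Caravenna--Doney \cite{CD} and Uchiyama \cite{Uchiyama}, and condition (3) is similar in form to the criterion of \cite{CD}. The dynamical versions of Gou\"ezel \cite{Gouezel} and Melbourne--Terhesiu \cite{MT}, on which Vidotto builds, use a spectral gap. This is not available for cocycles which are merely continuous. Our substitute is modeled on Hal\'asz's method for mean values of multiplicative functions, see \cite{GHS}.

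Several other ideas are borrowed. The rectangles of Section~\ref{sec:markov} are a two-sided form of the nice sets of complex dynamics \cite{RL}. Recording excursions by group elements is due to Pit--Schapira \cite{PS}, and Wen \cite{Wen} adapted it to GPS systems, proving estimates close to Lemma~\ref{lem:segments}. Proposition~\ref{prop:resolvent}(1) is a form of Aaronson's asymptotic renewal equation \cite[\S3.8]{Aaronson}. The computation in the cusps follows Dal'bo--Otal--Peign\'e \cite{DOP}.

\subsection{Outline of paper}

Section~\ref{sec:background} collects background. In Section~\ref{sec:markov} we construct a cross-section whose returns are indexed by a free monoid in $\Gamma$. In Section~\ref{sec:excursions} we compare excursions away from different sets. Section~\ref{sec:renewal} contains the renewal theorem, and Section~\ref{sec:counting} the proof of Theorem~\ref{thm:main}. Geometrically finite groups are treated in Section~\ref{sec:GF}.

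\section{Background}\label{sec:background}

We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$. Implied constants may depend on the system and on fixed sets and test functions. They do not depend on the small parameters $\epsilon,\eta$ unless a subscript says so. The unit mass at $t$ is $\Dc_t$, and $\Gam$ is Euler's gamma function.

\subsection{Convergence groups and GPS systems}

The kernel of the action on $\Lambda$ is finite, and both cocycles vanish on it. Dividing by it changes neither the flow nor the counting functions, and changes $m$ and the parabolic sums by constant factors. So we assume that $M=\Lambda$ and the action is faithful.

We use the following facts, see \cite[\S2]{BCZZ2} and \cite[Prop.\,6.3, Prop.\,10.2, Th.\,11.2]{BCZZ1}. A sequence in $\Gamma$ \emph{escapes} if it leaves every finite set.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\Gamma$ acts minimally on $\Lambda$, and as a convergence group on a compact metric space $(\Gamma\sqcup\Lambda,\dist)$ in which $\Gamma$ is discrete and dense. If $\gamma_n\to\xi\in\Lambda$ and $\gamma_n^{-1}\to\xi'$, then $\gamma_n\to\xi$ locally uniformly away from $\xi'$. If also $\xi\ne\xi'$, then $\gamma_n$ is eventually loxodromic and $(\gamma_n^-,\gamma_n^+)\to(\xi',\xi)$.
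\item\label{B2} If $\dist(y,\gamma^{-1})\ge\epsilon$, then $\sigma(\gamma,y)=\norm\gamma+O_\epsilon(1)$ and $\bar\sigma(\gamma,y)=\norm{\gamma^{-1}}+O_\epsilon(1)$. Multiplying $\gamma$ on either side by a fixed element changes $\norm\gamma$ by $O(1)$. If $(\gamma^-,\gamma^+)$ lies in a fixed compact subset of $\Lambda^{(2)}$, then $\ell(\gamma)=\norm\gamma+O(1)$.
\item\label{B3} If $\gamma_n$ escapes and $\sigma(\gamma_n,y_n)$ is bounded below, then $\dist(\gamma_ny_n,\gamma_n)\to0$.
\item\label{B4} $\delta>0$ and $\#\{\gamma:\norm\gamma\le R\}\lesssim e^{\delta R}$. Magnitudes are only defined up to a bounded error, so we may assume $\norm\gamma\ge1$.
\item\label{B5} $\Gamma$ acts properly discontinuously on $\tilde U$. In the divergent case there is a unique probability measure $\mu$ on $\Lambda$ with $\mu(\gamma B)=\int_Be^{-\delta\sigma(\gamma,\cdot)}d\mu$ for all $\gamma$ and $B$, and likewise $\bar\mu$ for $\bar\sigma$. They have full support and no atoms. The measure $\tilde m=e^{\delta G}\bar\mu\otimes\mu\otimes dt$ descends to $m$, for which the flow is conservative and ergodic.
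\end{enumerate}
We write $\pi\colon\tilde U\to U$ for the projection.

\begin{lemma}\label{lem:generic}
Every point of $\Lambda\times\Lambda$ is the limit of a sequence $(\gamma_n,\gamma_n^{-1})$. The points with trivial stabilizer are dense in $\Lambda$.
\end{lemma}

\begin{proof}
The set of such limits is closed, non-empty and $\Gamma\times\Gamma$-invariant, so it is everything by minimality.

Suppose $\gamma$ fixes a non-empty open set pointwise, and let $g$ be loxodromic with $g^+$ in this set. The elements $g^{-n}\gamma g^n$ eventually fix any given point other than $g^-$. By the convergence property they form a finite set, so $\gamma=\id$. The second claim now follows from Baire's theorem.
\end{proof}

\subsection{Closed orbits}

Let $O$ be as in Theorem~\ref{thm:main}. Every closed orbit $c$ meeting $O$ is the image of the axis of an element of the same period $\ell(c)$, whose fixed points lie in a fixed compact subset of $\Lambda^{(2)}$. So by \ref{B2} and \ref{B4},
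\begin{equation}\label{eq:apriori}
N_O(R)\lesssim e^{\delta R}\quad\text{and}\quad\sum_{c\cap O\neq\varnothing}e^{-\delta\ell(c)}\lesssim\sum_\gamma e^{-\delta\norm\gamma}.
\end{equation}
Define
\[
\Pi_O=\sum_{c\cap O\ne\varnothing}\ \sum_{n\ge1}\ell(c)e^{-\delta n\ell(c)}\Dc_{n\ell(c)}.
\]

\begin{lemma}\label{lem:local}
For $\beta>0$, we have $N_O(R)\sim\beta e^{\delta R}/\delta R$ if and only if
\begin{equation}\label{eq:local}
\lim_{R\to\infty}\int\chi(R-t)\,d\Pi_O(t)=\beta\int\chi\qquad\text{for all }\chi\in C_c(\R).
\end{equation}
In this case condition (1) of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
Let $\Psi(R)=\int_{[0,R]}e^{\delta t}d\Pi_O(t)$. By \eqref{eq:apriori}, the terms with $n\ge2$ or $\ell(c)\le(1-\epsilon)R$ contribute an exponentially small multiple of $e^{\delta R}$. So the asymptotic for $N_O$ is equivalent to $\Psi(R)\sim\beta e^{\delta R}/\delta$. This gives $e^{-\delta R}\Psi(R+t)\to\beta e^{\delta t}/\delta$ for each $t$, and hence \eqref{eq:local}. The converse follows by dominated convergence.

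Finally, \eqref{eq:local} prevents $\Pi_O$ from being supported on a lattice. The asymptotic for $N_O$ makes the left-hand sum in \eqref{eq:apriori} infinite.
\end{proof}

\subsection{Regular variation}

We use the standard theory \cite[Ch.\,1]{BGT}. In particular, let $T>0$ be non-increasing, $I(R)=\int_0^RT$, and $0<\beta\le1$. Then the following are equivalent: $I$ is regularly varying of index $1-\beta$; $RT(R)/I(R)\to1-\beta$; and $\int_0^\infty e^{-st}T(t)dt$ is regularly varying of index $\beta-1$ as $s\to0$.

For locally finite measures on $[0,\infty)$, write $\lambda\preceq\lambda'$ if there is $C$ such that $\lambda([t,t+1])\le C\lambda'([t-C,t+C])$ for all $t$. This relation is transitive and is preserved by convolution. We write $t\lambda$ for the measure $t\,d\lambda(t)$.

Let $L$ be non-decreasing and regularly varying, with $L(0)>0$. Set
\[
J_\eta\lambda(R)=\int_{[(1-\eta)R,R]}\frac{d\lambda(t)}{L(R-t)},
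\]
and call $\lambda$ \emph{$L$-small} if $\lim_{\eta\to0}\limsup_{R\to\infty}J_\eta\lambda(R)=0$. Clearly this forces $\lambda([R,R+1])\to0$.

\begin{lemma}\label{lem:small}
Suppose $\lambda$ is $L$-small and $\lambda([0,R])\lesssim L(R)$. Then $\sup_RJ_1\lambda(R)<\infty$. If $\nu$ is a finite measure and $\lambda'\preceq\nu*\lambda$, then $\lambda'$ is $L$-small.
\end{lemma}

\begin{proof}
The first claim follows from $J_1\lambda(R)\le J_\eta\lambda(R)+\lambda([0,R])/L(\eta R)$. For $\eta<1/4$,
\[
J_\eta(\nu*\lambda)(R)\le\norm\nu\sup_{R'\ge R/2}J_{2\eta}\lambda(R')+\nu([R/2,\infty))\sup J_1\lambda,
\]
so $\nu*\lambda$ is $L$-small. Since $L(t+1)\lesssim L(t)$, there is $C$ such that $J_\eta\lambda'(R)\lesssim J_{2\eta}(\nu*\lambda)(R+C)$ for large $R$.
\end{proof}

\section{Markov rectangles}\label{sec:markov}

For the rest of the paper we assume that the system is divergent, as Lemma~\ref{lem:local} allows. Fix $O$ as in Theorem~\ref{thm:main}. Replacing $O$ by a translate under the flow changes none of $N_O$, $L_O$, $E_O$, so we may assume that $O$ meets $\pi(\Lambda^{(2)}\times\{0\})$.

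\begin{theorem}\label{thm:markov}
There are non-empty open sets $D^\pm\subset\Lambda$ with disjoint closures and the following properties. Put $D=D^-\times D^+$ and
\[
S=\{\id\}\cup\{\gamma:\gamma D^+\subset D^+,\ \gamma^{-1}D^-\subset D^-,\ \sigma(\gamma,\cdot)\ge1\text{ on }D^+\}.
\]
Then $\Delta:=\pi(D\times\{0\})\subset O$, and $\gamma D\cap D\ne\varnothing$ implies $\gamma\in S\cup S^{-1}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:markov}}

We first find a rectangle all of whose returns are strongly contracting.

\begin{lemma}\label{lem:box}
There are $\epsilon_0>0$, metrics $\dist^\pm$ inducing the topology of $\Lambda$, and open $\dist^\pm$-balls $V^\pm$ of radius $3\epsilon_0$ with disjoint closures, such that $V=V^-\times V^+$ has the following properties. First, $\pi(V\times\{0\})\subset O$. Second, if $\gamma\ne\id$ and $\gamma V\cap V\ne\varnothing$, then $\gamma$ or $\gamma^{-1}$ is \emph{forward}. Here $\gamma$ is called forward if
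\begin{gather*}
\sigma(\gamma,\cdot)\ge1\text{ on }V^+,\qquad\bar\sigma(\gamma^{-1},\cdot)\ge1\text{ on }V^-,\\
\diam^-(\gamma^{-1}V^-)<\epsilon_0,\qquad\diam^+(\gamma V^+)<\epsilon_0.
\end{gather*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generic}, choose $\xi$ with trivial stabilizer and a $\dist$-ball $Q\subset\Lambda$ of radius $3\epsilon_0$, such that $\xi\notin\overline Q$ and $\pi(\overline Q\times\{\xi\}\times\{0\})\subset O$. Choose $h_n$ with $h_n\to\xi$ and $h_n^{-1}\to\xi$. Both $h_nQ$ and $h_n^{-1}Q$ shrink to $\xi$. We claim that for large $n$ we may take
\[
V^-=Q,\quad V^+=h_nQ,\quad\dist^-=\dist,\quad\dist^+=\dist(h_n^{-1}\cdot,h_n^{-1}\cdot).
\]

Suppose that, along a subsequence, $\gamma_n\ne\id$ violates the second property. Choose $(x_n,y_n)\in Q\times h_nQ$ whose image under $\gamma_n$ also lies in $Q\times h_nQ$. Since $y_n\to\xi$, $\gamma_ny_n\to\xi$ and $\xi$ has trivial stabilizer, $\gamma_n$ escapes. Pass to a subsequence along which $\gamma_n$ and $\gamma_n^{-1}$ converge. One of the limits is $\xi$, and after inverting we may assume $\gamma_n\to\xi$. As $\gamma_nx_n\in Q$, the limit of $\gamma_n^{-1}$ is $\lim x_n\in\overline Q$. By \ref{B1} and \ref{B2}, the first three conditions for being forward hold for large $n$, and $\sigma(\gamma_n,y_n)\to+\infty$.

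The same argument applies to $g_n=h_n^{-1}\gamma_nh_n$ and the rectangle $h_n^{-1}Q\times Q$. So along a subsequence $g_n\to\xi$ or $g_n^{-1}\to\xi$. Put $z_n=h_n^{-1}y_n$, so that $z_n,g_nz_n\in Q$. By \ref{B2},
\[
\sigma(g_n,z_n)=\sigma(\gamma_n,y_n)+\sigma(h_n,z_n)-\sigma(h_n,g_nz_n)\to+\infty .
\]
If $g_n\to\xi$, then \ref{B2} would give $\sigma(g_n,z_n)=-\sigma(g_n^{-1},g_nz_n)\to-\infty$. Hence $g_n^{-1}\to\xi$, and $\diam^+(\gamma_nV^+)=\diam(g_nQ)\to0$. So $\gamma_n$ is forward for large $n$, a contradiction.
\end{proof}

Let $B^\pm$ and $B_2^\pm$ be the open balls concentric with $V^\pm$ of radii $\epsilon_0$ and $2\epsilon_0$. A \emph{chain} is a finite sequence $\gamma_0,\dots,\gamma_n$ of distinct elements with $\gamma_iB^+\cap\gamma_{i+1}B^+\ne\varnothing$ for each $i$.

\begin{lemma}\label{lem:chain}
If $(\gamma_i)$ is a chain, $x\in\bigcap_i\gamma_iV^-$, and $\gamma_j$ minimizes $\bar\sigma(\gamma_i^{-1},x)$, then $\bigcup_i\gamma_iB^+\subset\gamma_jB_2^+$.
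\end{lemma}

\begin{proof}
We induct on the length of the chain. Translating, we may assume $\gamma_j=\id$. Removing $\gamma_j$ leaves at most two chains. Consider one of them, and let $\alpha$ be its minimizing element. By induction its sets $\gamma_iB^+$ lie in $\alpha V^+$, and one of them meets $B^+$. Also $x\in\alpha V^-\cap V^-$, so $\alpha V\cap V\ne\varnothing$.

Since $\bar\sigma(\alpha,\alpha^{-1}x)=-\bar\sigma(\alpha^{-1},x)\le0$, the element $\alpha^{-1}$ is not forward. So $\alpha$ is forward, and $\alpha V^+$ has diameter less than $\epsilon_0$. Hence $\alpha V^+\subset B_2^+$.
\end{proof}

The set $\mathcal T=\{\gamma:\gamma^{-1}V^-\subset V^-,\ \bar\sigma(\gamma^{-1},\cdot)\ge0\text{ on }V^-\}$ is a monoid. Let $D^+$ be the union of the sets $\gamma B^+$ over all $\gamma$ joined to $\id$ by a chain in $\mathcal T$. Lemma~\ref{lem:chain}, applied with any $x\in V^-$, gives $B^+\subset D^+\subset B_2^+$. Define $D^-\subset B_2^-$ in the same way, exchanging the signs $\pm$ and exchanging $\sigma$ with $\bar\sigma$.

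Suppose $\gamma\neq\id$ and $\gamma D\cap D\ne\varnothing$. We may assume that $\gamma$ is forward. Then $\gamma^{-1}V^-$ meets $B_2^-$ and has diameter less than $\epsilon_0$, so it lies in $V^-$. Thus $\gamma\in\mathcal T$, and $\gamma$ maps chains in $\mathcal T$ to chains in $\mathcal T$. Since $\gamma D^+$ meets $D^+$, we can concatenate chains (and delete repetitions) to get $\gamma D^+\subset D^+$. Symmetrically $\gamma^{-1}D^-\subset D^-$. So $\gamma\in S$. \qed

\subsection{The first return map}\label{sec:return}

The set $S$ is a monoid, and we call its elements \emph{words}. Let $\Ac$ be the set of non-trivial words which are not products of two non-trivial words. Each non-trivial factor adds at least $1$ to $\sigma$, so $\Ac$ generates $S$.

If $a,a'\in\Ac$ and $aD^+\cap a'D^+\ne\varnothing$, then $aD\cap a'D\neq\varnothing$, because $aD^-$ and $a'D^-$ contain $D^-$. So $a^{-1}a'\in S\cup S^{-1}$, and hence $a=a'$. Thus the sets $aD^+$ are disjoint and $S$ is free on $\Ac$. Likewise the sets $a^{-1}D^-$ are disjoint.

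By Theorem~\ref{thm:markov}, $D\times\{0\}$ embeds in $U$. The positive times at which $\pi(x,y,0)\in\Delta$ returns to $\Delta$ are the numbers $\sigma(w,w^{-1}y)$, where $w\in S\smallsetminus\{\id\}$ and $y\in wD^+$. By conservativity, the sets $aD^+$ cover $\mu$-almost all of $D^+$. Using negative times, the sets $a^{-1}D^-$ cover $\bar\mu$-almost all of $D^-$. By ergodicity, $(U,m)$ is the suspension over $(D,e^{\delta G}\bar\mu\otimes\mu)$ with roof function $\sigma(a,a^{-1}y)$ for $y\in aD^+$. We rescale $m$ so that the base has mass one.

Let $Y=\overline{D^+}$ and $\rho(y)=\int_{D^-}e^{\delta G(x,y)}d\bar\mu(x)$. Let $\Pb$ be the probability measure on $Y$ proportional to $\rho\,\mu|_{D^+}$. For $w\in S$ and $y\in Y$ set
\[
r_w(y)=\sigma(w,y),\qquad p_w(y)=e^{-\delta r_w(y)}\rho(wy)/\rho(y).
\]
Then $p_{ww'}(y)=p_w(w'y)p_{w'}(y)$, and $r_w$ is at least the number of letters of $w$. By \eqref{eq:GPS}, $p_a(y)\rho(y)=\int_{a^{-1}D^-}e^{\delta G(x,y)}d\bar\mu(x)$. Together with \ref{B5} this gives
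\begin{equation}\label{eq:stationary}
\sum_{a\in\Ac}p_a(y)=1,\qquad\int\sum_{a\in\Ac}p_a(y)\varphi(ay)\,d\Pb(y)=\Pb(\varphi).
\end{equation}

\begin{lemma}\label{lem:distortion}
\begin{enumerate}
\item As $w$ escapes in $S$, $\diam(wY)\to0$. Every word $w\neq\id$ is loxodromic with $(w^-,w^+)\in\overline D$.
\item On $Y$ we have $r_w=\norm w+O(1)$ and $p_w\asymp e^{-\delta\norm w}$. The families $\{w|_Y\}$, $\{r_w\}$ and $\{\log p_w\}$ are uniformly equicontinuous.
\item For every $y\in Y$ the orbit $Sy$ is dense in $Y$. There is $w_0\in S$ with $w_0Y\subset D^+$ and $w_0^{-1}\overline{D^-}\subset D^-$.
\item The numbers $\ell(w)$, $w\in S\smallsetminus\{\id\}$, generate the same closed subgroup of $\R$ as all the periods.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{B3}, an escaping sequence $w_n\in S$ accumulates only in $Y$. Since $w_n^{-1}D^-\subset D^-$, the sequence $w_n^{-1}$ then accumulates only in $\overline{D^-}$. With \ref{B1} and \ref{B2} this gives (1), the estimates in (2), and the equicontinuity of $\{w|_Y\}$. For fixed $x\in D^-$, \eqref{eq:GPS} gives
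\[
r_w(y)-r_w(y')=G(x,wy)-G(x,wy')-G(w^{-1}x,y)+G(w^{-1}x,y').
\]
As $G$ is uniformly continuous on $\overline D$, the rest of (2) follows.

If $w_n$ tends to a point of $D^+$ and $w_n^{-1}$ to a point of $D^-$, then for large $n$ we have $w_n\in S$, $w_nY\subset D^+$ and $w_n^{-1}\overline{D^-}\subset D^-$. So (3) follows from Lemma~\ref{lem:generic}.

For (4), let $\gamma$ be loxodromic. Choose $f,f'\in\Gamma$ with $y:=f\gamma^+\in D^+$ and $f'\gamma^-\in D^-$. Then $w_n=f\gamma^nf'^{-1}\in S$ for large $n$, and $w_n^+\to y$. By (2),
\[
\ell(w_{n+1})-\ell(w_n)=r_{w_{n+1}}(y)-r_{w_n}(y)+o(1)=\sigma(f\gamma f^{-1},w_ny)+o(1)\to\ell(\gamma).\qedhere
\]
\end{proof}

In particular $\norm{ww'}=\norm w+\norm{w'}+O(1)$ for $w,w'\in S$. The law of the roof function is $F=\int\sum_ap_a(y)\Dc_{r_a(y)}d\Pb(y)$, and we write $\bar F(t)=F((t,\infty))$. Set
\[
\Es=\sum_{a\in\Ac}\norm ae^{-\delta\norm a}\Dc_{\norm a},\qquad\Us=\sum_{w\in S}e^{-\delta\norm w}\Dc_{\norm w},\qquad\Hs=\Es*\Us .
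\]
For the open set $Z_0=\pi(D\times(0,\frac12))$, the description as a suspension gives
\begin{equation}\label{eq:Z0}
L(R):=L_{Z_0}(R)=\int_0^{R+1/2}\bar F,\qquad\Es\preceq E_{Z_0}\preceq\Es,\qquad\Es([0,R])\lesssim L(R).
\end{equation}
Note that $L(R)=o(R)$.

\section{Excursions}\label{sec:excursions}

A \emph{window} is a relatively compact subset of $U$ which is open or closed and has non-empty interior. Let $K\subset\tilde U$ be compact. A \emph{$K$-segment for $\gamma$} is a pair $(v,t)$ with $v\in K$, $t\ge0$ and $\psi^tv\in\gamma K$. It \emph{avoids} $Z\subset U$ if $\pi(\psi^sv)\notin Z$ for $0<s<t$. Let $\Gamma(K,Z)$ be the set of $\gamma$ which have a $K$-segment avoiding $Z$, and let
\[
\nu_{K,Z}=\sum_{\gamma\in\Gamma(K,Z)}e^{-\delta\norm\gamma}\Dc_{\norm\gamma}.
\]

\begin{theorem}\label{thm:excursions}
Let $Z,Z'$ be windows and let $K\subset\tilde U$ be compact.
\begin{enumerate}
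\item $\nu_{K,Z}$ is finite.
\item There is a finite measure $\nu'$ with $t\nu_{K,Z}\preceq\nu'*E_{Z'}$ and $E_Z\preceq\nu'*E_{Z'}$.
\item $L_Z(R)\sim L_{Z'}(R)$.
\end{enumerate}
\end{theorem}

Since $E_Z([0,R])\le L_Z(R+1)$, the theorem and Lemma~\ref{lem:small} give the following.

\begin{corollary}\label{cor:windows}
If conditions (2) and (3) of Theorem~\ref{thm:main} hold for one window, then they hold for all windows. They hold if and only if $\beta\le1$, the function $L$ in \eqref{eq:Z0} is regularly varying of index $1-\beta$, and $\Es$ is $L$-small.
\end{corollary}

\subsection{Estimates for segments}

\begin{lemma}\label{lem:segments}
\begin{enumerate}
\item If $(v,t)$ is a $K$-segment for $\gamma$, then $t=\norm\gamma+O(1)$. For an interval $I$, the set of points $\pi(\psi^sv)$, where $s\in I$ and $v$ starts a $K$-segment for $\gamma$, has measure $\lesssim(1+\operatorname{length}I)e^{-\delta\norm\gamma}$.
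\item Let $Z_1$ be a window whose closure lies in the interior of $Z_2$. There is $T_0$ such that: if $\gamma\in\Gamma(K,Z_2)$ and $(v',t')$ is any $K$-segment for $\gamma$, then $\pi(\psi^sv')\notin Z_1$ for $T_0\le s\le t'-T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(x,y)$ be the endpoints of $v$. Then $t=\sigma(\gamma,\gamma^{-1}y)+O(1)$, and both $(x,y)$ and $\gamma^{-1}(x,y)$ lie in a fixed compact subset of $\Lambda^{(2)}$. So by \ref{B3} and then \ref{B1},
\begin{equation}\label{eq:ends}
\dist(y,\gamma)\to0\quad\text{and}\quad\dist(\gamma^{-1}x,\gamma^{-1})\to0\quad\text{as $\gamma$ escapes.}
\end{equation}
Hence $\dist(\gamma^{-1}y,\gamma^{-1})$ is bounded below. By \ref{B2} and \ref{B5}, $t=\norm\gamma+O(1)$, and the possible $y$ form a set of $\mu$-measure $\lesssim e^{-\delta\norm\gamma}$. Cutting $I$ into intervals of length at most one gives the measure estimate.

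(2) Suppose not. Then there are $K$-segments $(v_n,t_n)$ and $(v_n',t_n')$ for $\gamma_n$, the first avoiding $Z_2$, and there are $\alpha_n\in\Gamma$ and $s_n$ such that
\[
s_n\to\infty,\qquad t_n'-s_n\to\infty,\qquad\alpha_n^{-1}\psi^{s_n}v_n'\to v_\infty\in\pi^{-1}(\overline{Z_1}).
\]
Let $(x_n,y_n)$ and $(x_n',y_n')$ be the endpoints of $v_n$ and $v_n'$, and put $g_n=\alpha_n^{-1}\gamma_n$. After enlarging $K$, we may apply \eqref{eq:ends} to the escaping sequences $\gamma_n$, $\alpha_n$ and $g_n$. Pass to a subsequence along which all the sequences below converge.

The sequences $\alpha_n,y_n',\gamma_n,y_n$ have a common limit, and $x_n,x_n'$ stay away from it. So $\alpha_n^{-1}x_n$, $\alpha_n^{-1}x_n'$ and $\alpha_n^{-1}$ have the same limit. Similarly $g_n^{-1},\gamma_n^{-1}x_n',\gamma_n^{-1},\gamma_n^{-1}x_n$ have a common limit, and $\gamma_n^{-1}y_n,\gamma_n^{-1}y_n'$ stay away from it. Applying $g_n$, we see that $\alpha_n^{-1}y_n$ and $\alpha_n^{-1}y_n'$ have the same limit.

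Therefore $\alpha_n^{-1}\psi^{u_n}v_n\to v_\infty$ for suitable times $u_n$. By \ref{B2} and (1),
\[
u_n=\sigma(\alpha_n,\alpha_n^{-1}y_n)+O(1)=\norm{\alpha_n}+O(1)=s_n+O(1),
\]
and $t_n=t_n'+O(1)$. So for large $n$ we have $0<u_n<t_n$ and $\pi(\psi^{u_n}v_n)\in Z_2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $Z_1,Z_2$ be as in Lemma~\ref{lem:segments}, and let $\nu=\nu_{K,Z_2}$. Then $\nu$ is finite, $t\nu\preceq E_{Z_1}$, and $\int\min(t,R)\,d\nu(t)\lesssim L_{Z_1}(R)$.
\end{lemma}

\begin{proof}
Choose a relatively compact open box $X=A\times B\times I\subset\tilde U$ with $\pi(X)\subset Z_1$. Choose compact sets $A_0\subset A$ and $B_0\subset B$ with non-empty interior in $\Lambda$. Finitely many translates of each cover $\Lambda$. So there is a finite set $\mathcal F\subset\Gamma$, and a choice of $f,f'\in\mathcal F$ for each $\gamma$, such that as $\gamma$ escapes $g=f^{-1}\gamma f'$ accumulates only in $B_0$ and $g^{-1}$ only in $A_0$. For all but finitely many $\gamma$ we then have $gB\subset B$, $g^{-1}A\subset A$, and $\sigma(g,\cdot)=\norm\gamma+O(1)$ on $B$.

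Put $W_\gamma=f(A\times gB\times I)$, so that $\tilde m(W_\gamma)\asymp e^{-\delta\norm\gamma}$. Each $v\in W_\gamma$ lies in $fX$, and flows into $fgX=\gamma f'X$ in a time $t_\gamma(v)=\norm\gamma+O(1)$. This is a $K'$-segment for $\gamma$, where $K'=K\cup\mathcal F\overline X$, and both of its ends project into $Z_1$.

Let $T_0$ be given by Lemma~\ref{lem:segments} for $K'$. From now on consider only $\gamma\in\Gamma(K,Z_2)$, and discard finitely many of these so that $t_\gamma>2T_0+1$. The orbit of $v\in W_\gamma$ makes an excursion away from $Z_1$ which begins at a time in $[0,T_0]$ and ends at a time in $[t_\gamma(v)-T_0,t_\gamma(v)]$. So $v$ determines $t_\gamma(v)$ up to an error $T_0$. By proper discontinuity, $v$ lies in boundedly many of the sets $W_\gamma\subset K'$. Hence $\nu$ is finite.

Now consider the triples $(\gamma,v,s)$ with $v\in W_\gamma$ and $T_0<s<t_\gamma(v)-T_0$, with the measure $d\tilde m(v)\,ds$. Push this measure forward by $(\gamma,v,s)\mapsto u=\pi(\psi^sv)$. The point $u$ determines $s$ up to an error $T_0$, through the beginning of its excursion. The sets $W_\gamma$ have bounded multiplicity, $\pi_*(\tilde m|_{K'})\lesssim m$, and $m$ is invariant. So the push-forward is $\lesssim m$.

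For large $n$, the triples with $\norm\gamma\in[n,n+1]$ have mass $\gtrsim n\,\nu([n,n+1])$, and they map into $\{\tau_{Z_1}=n+O(1)\}$. As $E_{Z_1}$ has an atom at $0$, this proves $t\nu\preceq E_{Z_1}$. The triples with $s>t_\gamma(v)-R$ have mass $\gtrsim\int\min(t,R)d\nu-O(1)$, and they map to points which enter $Z_1$ within time $R$. This proves the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:excursions}}

Part (1) follows from Lemma~\ref{lem:lower}, since $Z$ contains the closure of some window in its interior. Enlarging $K$, we may assume that $\pi(K)$ contains a neighborhood of the closure of $Z\cup Z'$.

For (2), put $\nu=\nu_{K,Z}$. A point with $\tau_Z\in[n,n+1]$, $n\geq1$, lies on the projection of a $K$-segment of length $\tau_Z$ avoiding $Z$. So $E_Z\preceq t\nu$ by Lemma~\ref{lem:segments}(1).

Next, for each $\gamma\in\Gamma(K,Z)$ fix a segment $(v,t)$ avoiding $Z$. Given an integer $s\in[0,t]$, cut the segment at the last time $\le s$ and at the first time $\ge s$ when it lies in $\Gamma K$. This gives a factorization $\gamma=\alpha g\alpha'$ with
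\[
\alpha,\alpha'\in\Gamma(K,Z),\quad g\in\Gamma(K,\pi(K)),\quad\norm\gamma=\norm\alpha+\norm g+\norm{\alpha'}+O(1).
\]
There are $\gtrsim\norm\gamma$ values of $s$, and each factorization arises from $\lesssim\norm g$ of them. So by Lemma~\ref{lem:lower},
\[
t\nu\preceq\nu*(t\nu_{K,\pi(K)})*\nu\preceq\nu*\nu*E_{Z'} .
\]

For (3), comparing both windows with a larger one, we may assume $Z'\subset Z$. By ergodicity and conservativity, $L_Z$ and $L_{Z'}$ both tend to $m(U)$. So we may assume that $m$ is infinite. Now put $\nu=\nu_{K,Z'}$.

Consider a point whose orbit during $[0,R]$ meets $Z$ but not $Z'$. Almost surely it has the form $\pi(\psi^sv)$, where $(v,t)$ is a $K$-segment avoiding $Z'$ and $0\le s\le t-R$. Cut this segment at a visit to $Z$ during $[s,s+R]$. We see that it is a segment for $\alpha\alpha'$, where $\alpha,\alpha'\in\Gamma(K,Z')$ and $t=\norm\alpha+\norm{\alpha'}+O(1)$. Given $\alpha$ and $\alpha'$, we have
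\[
\max(0,\norm\alpha-R)-O(1)\le s\le\min(\norm\alpha,\norm\alpha+\norm{\alpha'}-R)+O(1).
\]
This interval has length at most $\min(\norm\alpha,\norm{\alpha'},R)+O(1)$. By Lemma~\ref{lem:segments}(1),
\[
L_Z(R)-L_{Z'}(R)\lesssim1+\iint\min(t,t',R)\,d\nu(t)d\nu(t')=1+\int_0^R\nu((t,\infty))^2dt .
\]
Here $\nu((t,\infty))\to0$, and $\int_0^R\nu((t,\infty))dt\lesssim L_{Z'}(R)$ by Lemma~\ref{lem:lower}. So the right-hand side is $o(L_{Z'}(R))$. \qed

\section{A strong renewal theorem}\label{sec:renewal}

For a function $\Phi$ on $Y\times\R$ which vanishes for very negative times, define
\begin{align*}
\Ub\Phi(y,t)&=\sum_{w\in S}p_w(y)\Phi(wy,t-r_w(y)),\\
\Eb\Phi(y,t)&=\sum_{a\in\Ac}r_a(y)p_a(y)\Phi(ay,t-r_a(y)).
\end{align*}
Put $c_\beta=1/(\Gam(\beta)\Gam(2-\beta))$.

\begin{theorem}\label{thm:renewal}
Suppose the periods are non-arithmetic and $L$ is regularly varying of index $1-\beta$, where $0<\beta\le1$. Suppose also that at least one of the following holds:
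\[
\text{\rm(a)}\ \ \sup_RJ_1\Es(R)<\infty,\qquad\qquad\text{\rm(b)}\ \ \sup_t\Hs([t,t+1])<\infty .
\]
Then {\rm(b)} holds, and for all $\varphi\in C(Y)$ and $\chi\in C_c(\R)$,
\[
\lim_{t\to\infty}L(t)\,\Ub(\varphi\otimes\chi)(y,t)=c_\beta\,\Pb(\varphi)\int\chi\qquad\text{uniformly in }y\in Y.
\]
\end{theorem}

\subsection{Laplace transforms}

For $\operatorname{Re}z>0$ let
\[
\Ub_z\varphi(y)=\sum_{w\in S}p_w(y)e^{-zr_w(y)}\varphi(wy),\qquad q(z)=\int(1-e^{-zt})\,dF(t).
\]
The series converges absolutely, by \eqref{eq:stationary} and because $r_w$ is at least the number of letters of $w$.

\begin{proposition}\label{prop:resolvent}
Let $\varphi\in C(Y)$.
\begin{enumerate}
\item As $s\searrow0$, $q(s)\Ub_s\varphi\to\Pb(\varphi)$ uniformly on $Y$.
\item Suppose the periods are non-arithmetic and $L$ is regularly varying of index $1-\beta$, where $0<\beta\le1$. Then $q(s)\sim\Gam(2-\beta)sL(1/s)$, and for every $\Theta>0$,
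\[
\lim_{s\searrow0}\ \sup_{|\theta|\le\Theta}\norm{q(s)\Ub_{s+i\theta}\varphi-\Pb(\varphi)\Big(\frac s{s+i\theta}\Big)^\beta}_\infty=0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{eq:resolvent}
\Ub_z\varphi(y)=\varphi(y)+\sum_ap_a(y)e^{-zr_a(y)}\Ub_z\varphi(ay).
\end{equation}
Integrating and using \eqref{eq:stationary},
\begin{equation}\label{eq:integrated}
\Pb(\varphi)=\int\sum_ap_a(y)(1-e^{-zr_a(y)})\,\Ub_z\varphi(ay)\,d\Pb(y).
\end{equation}
For $0<s\le1$, the values of $\Ub_s1$ are mutually comparable by Lemma~\ref{lem:distortion}(2). So \eqref{eq:integrated} gives $\Ub_s1\asymp1/q(s)$. By the same lemma, the functions $q(s)\Ub_{s+i\theta}\varphi$ with $s\le1$ and $|\theta|\le\Theta$ are bounded and equicontinuous.

It therefore suffices to consider a sequence $z_n\to i\theta$, with real parts $s_n$, such that $q(s_n)\Ub_{z_n}\varphi$ converges uniformly to some $g$. Since $q(s_n)\to0$, \eqref{eq:resolvent} gives $g(y)=\sum_ap_a(y)e^{-i\theta r_a(y)}g(ay)$. If $|g|$ is maximal at $y$, it follows that
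\[
g(wy)=e^{i\theta r_w(y)}g(y)\qquad\text{for all }w\in S.
\]
As $Sy$ is dense, $|g|$ is constant, and so this identity holds at every $y$. Suppose $\theta\ne0$ and the periods are non-arithmetic. Taking $y=w^+$ and using Lemma~\ref{lem:distortion}(4), we get $g=0$, as required.

If $\theta=0$, then $g$ is a constant $c$, and \eqref{eq:integrated} gives
\begin{equation}\label{eq:constant}
q(s_n)\Pb(\varphi)=c\,q(z_n)+o\Big(\int|1-e^{-z_nt}|\,dF(t)\Big).
\end{equation}
For real $z_n$ the integral equals $q(s_n)$, which proves (1). In general the integral is $\lesssim|z_n|L(1/|z_n|)$.

To finish the proof of (2), write $R=1/|z|$ and $\zeta=Rz$. Then
\[
\frac{q(z)}{|z|L(R)}=\zeta\int_0^\infty e^{-\zeta t}\,\frac{R\bar F(Rt)}{L(R)}\,dt .
\]
As $R\to\infty$, the measures $R\bar F(Rt)dt/L(R)$ converge weakly on bounded intervals to $d(t^{1-\beta})$, which for $\beta=1$ means $\Dc_0$. Since $\bar F$ is monotone, integration by parts bounds the contribution of $t\ge A$ by $2R\bar F(AR)/L(R)\le2A^{-\beta}+o(1)$. Hence
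\[
q(z)=(\Gam(2-\beta)+o(1))\,\zeta^\beta\,|z|L(1/|z|)\qquad\text{as }z\to0,\ \operatorname{Re}z>0 .
\]
Dividing \eqref{eq:constant} by $q(z_n)$ now gives
\[
c=\Pb(\varphi)\frac{q(s_n)}{q(z_n)}+o(1)=\Pb(\varphi)\Big(\frac{s_n}{z_n}\Big)^\beta+o(1).
\]
For the last equality, note that if $s_n/|z_n|\to0$ then both ratios tend to $0$, because $\beta>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:renewal}}

By Proposition~\ref{prop:resolvent} and \eqref{eq:Z0}, for $R\ge1$,
\begin{equation}\label{eq:mass}
\Us([0,R])\lesssim R/L(R),\qquad\Hs([0,R])\lesssim R .
\end{equation}
Set
\[
\Ms=\Ms(R)=1+\sup_{t\le2R}\Hs([t,t+1]).
\]
By \ref{B4} we have $\Us([t,t+1])\lesssim1$, so $\Ms(R)\lesssim R$. We do not yet know that $\Ms$ is bounded, and it is essential that the errors below are at most linear in $\Ms$.

Fix $y\in Y$. A \emph{correlation function} is a function $f=\Ub(\varphi\otimes\chi)(y,\cdot)$, where $\varphi\in C(Y)$ and $\chi\in C_c((0,\infty))$ are non-negative. It is bounded and vanishes for $t\le0$. For large $R$ put
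\[
\tilde f(t)=L(R)f(Rt)e^{-t},\qquad c(f)=\frac{\Pb(\varphi)\int\chi}{\Gam(2-\beta)},\qquad k(t)=\frac{t^{\beta-1}e^{-t}}{\Gam(\beta)}1_{t>0}.
\]
All $o(\cdot)$ terms refer to $R\to\infty$ with the other data fixed.

\medskip\noindent\emph{Step 1: the Fourier transform of $\tilde f-c(f)k$ tends to zero uniformly on $\R$.}
The transform of $k$ at $\omega$ is $(1+i\omega)^{-\beta}$. With $z=(1+i\omega)/R$, that of $\tilde f$ is
\[
\frac{L(R)}R\,\Ub_z\varphi(y)\int e^{-zt}\chi(t)\,dt .
\]
For $|\omega|\le\Theta R$ we apply Proposition~\ref{prop:resolvent}(2). For $|\omega|>\Theta R$, the factor in front of the integral is bounded, and the integral is small when $\Theta$ is large, by the Riemann--Lebesgue lemma.

\medskip\noindent\emph{Step 2: a convolution identity.}
Given $f$ and $\epsilon>0$, we claim that there are finitely many correlation functions $f_j$, independent of $R$, and functions $h_j$ supported in $[0,1]$, such that for large $R$
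\begin{equation}\label{eq:convolution}
t\tilde f(t)=\sum_j\tilde f_j*h_j(t)+O(\epsilon\Ms)\qquad(0\le t\le1).
\end{equation}
Moreover, for each fixed $\eta\in(0,1]$ and all large $R$,
\begin{equation}\label{eq:norms}
\norm{h_j}_\infty\lesssim\Ms,\quad\norm{h_j}_1\lesssim1,\quad\sum_jc(f_j)\lesssim1,\quad\sum_j\int_0^\eta\tilde f_j\lesssim\eta^\beta .
\end{equation}
In particular $\norm{h_j}_2\lesssim\Ms^{1/2}$.

Let $\Phi=\varphi\otimes\chi$ and $\Psi=\Eb\Ub\Phi$. Writing $r_w$ as the sum of the contributions of the letters of $w$ gives the identity
\[
t\,\Ub\Phi=\Ub(t\Phi)+\Ub\Psi,
\]
in which $\Ub(t\Phi)$ is bounded. Also
\[
\Psi(y',t)=\sum_{a\in\Ac,\,b\in S}r_a(y')p_{ba}(y')\Phi(bay',t-r_{ba}(y'))\lesssim\Hs([t-C,t+C])
\]
for some $C$. Apply Lemma~\ref{lem:distortion}(2) to each term, and recall that $r_a\ge1$. We obtain $\kappa\in(0,1)$ such that, for times at most $R$, moving each argument of $\Psi$ by less than $\kappa$ changes its value by $O(\epsilon\Ms)$.

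Choose a partition of unity $(\varphi_j)$ on $Y$ whose supports have diameter less than $\kappa$, and points $y_j\in\operatorname{supp}\varphi_j$. Choose a non-negative $\chi_0\in C_c((0,\kappa))$ with integral one. For $0<t\le R$,
\[
\Psi(y',t)=\sum_j\varphi_j(y')\int\chi_0(t-s)\Psi(y_j,s)\,ds+O(\epsilon\Ms),
\]
and for $t\le0$ both $\Psi$ and the sum vanish. Apply $\Ub$, and put $f_j=\Ub(\varphi_j\otimes\chi_0)(y,\cdot)$. By \eqref{eq:mass},
\[
tf(t)=\sum_j\int f_j(t-s)\Psi(y_j,s)\,ds+O\big(\epsilon\Ms R/L(R)\big)+O(1)\qquad(0\le t\le R).
\]
Since $L(R)=o(R)$, rescaling gives \eqref{eq:convolution} with $h_j(t)=\Psi(y_j,Rt)e^{-t}1_{[0,1]}(t)$. The bounds \eqref{eq:norms} follow from \eqref{eq:mass}, the identity $\sum_jf_j=\Ub(1\otimes\chi_0)(y,\cdot)$, and $L(R)/L(\eta R)\to\eta^{\beta-1}$.

\medskip\noindent\emph{Step 3: approximation in mean square.}
We claim that for every $f$ and $\epsilon>0$, and for large $R$,
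\begin{equation}\label{eq:L2}
t\tilde f=A+B+O(\epsilon\Ms)\ \text{ on }[0,1],\qquad\norm A_{C^1(\R)}=O_\epsilon(1),\qquad\norm B_2=o(\Ms^{1/2}).
\end{equation}
Choose $k_\epsilon\in C_c^1(\R)$ with $\norm{k-k_\epsilon}_1\le\epsilon$. In \eqref{eq:convolution} take
\[
A=\sum_jc(f_j)\,k_\epsilon*h_j,\qquad B=\sum_j(\tilde f_j-c(f_j)k)*h_j .
\]
The bounds on $A$ and on the remainder follow from \eqref{eq:norms}. By Step 1 and Plancherel's theorem, each term of $B$ has $L^2$-norm $o(\norm{h_j}_2)$.

\medskip\noindent\emph{Step 4: uniform approximation.}
We claim that for every $f$ and $\epsilon>0$, and for large $R$,
\begin{equation}\label{eq:uniform}
t\tilde f=A+O(\epsilon\Ms)\ \text{ on }[0,1],\qquad\norm A_{C^1(\R)}=O_\epsilon(1).
\end{equation}
Start again from \eqref{eq:convolution}, and put $\eta=\min(1,\epsilon^{1/\beta})$. Let $\vartheta\colon\R\to[0,1]$ be smooth, equal to $0$ for $t\le\eta/2$ and to $1$ for $t\ge\eta$. Apply Step 3 to each of the finitely many $f_j$, with a parameter much smaller than $\epsilon$. On $[0,1]$ we obtain
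\[
\tilde f_j=(1-\vartheta)\tilde f_j+\vartheta A_j/t+\vartheta B_j/t+e_j,\qquad\sum_j\norm{e_j}_\infty\le\epsilon\Ms,
\]
with $A_j,B_j$ as in \eqref{eq:L2}. Convolve with $h_j$, sum over $j$, and use \eqref{eq:norms}. The first terms contribute $O(\eta^\beta\Ms)$ and the last terms $O(\epsilon\Ms)$. By the Cauchy--Schwarz inequality the third terms contribute $o(\Ms^{1/2})\Ms^{1/2}=o(\Ms)$. Finally $A=\sum_j(\vartheta A_j/t)*h_j$ has $C^1$-norm $O_\epsilon(1)$.

\medskip\noindent\emph{Step 5: $\Ms$ is bounded.}
There is nothing to prove under (b), so assume (a). Take $\varphi=1$, and take $\chi$ equal to $1$ on a long interval. Then $\Us([t,t+1])\lesssim f(t+C_1)$ for some $C_1$ and all $t$. Evaluating \eqref{eq:uniform} at $1$ gives
\[
L(t)\,\Us([t,t+1])\le C_\epsilon+C\epsilon\Ms(t+C_1)\qquad(t\ge0),
\]
with $C$ independent of $\epsilon$. Convolve with $\Es$ and use (a). For $R\ge C_1$ this yields
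\[
\Ms(R)\le C_\epsilon'+C'\epsilon\Ms(3R).
\]
Take $C'\epsilon=1/4$ and iterate. Since $4^{-n}\Ms(3^nR)\to0$, we get $\Ms(R)\le2C_\epsilon'$.

\medskip\noindent\emph{Step 6: conclusion.}
By Step 1 and L\'evy's continuity theorem, $\tilde f\,dt\to c(f)k\,dt$ weakly. By Steps 4 and 5, on $[\frac12,1]$ the function $\tilde f$ is within $O(\epsilon)$ of a function with Lipschitz constant $O_\epsilon(1)$. Averaging over a short interval ending at $1$, we get $\tilde f(1)\to c(f)k(1)$. That is, $L(R)f(R)\to c_\beta\Pb(\varphi)\int\chi$.

Linearity and translation extend this to all $\varphi$ and $\chi$. In particular $\Us([t,t+1])\lesssim1/L(t)$. By Lemma~\ref{lem:distortion}(2), the functions $L(t)\Ub(\varphi\otimes\chi)(\cdot,t)$ are then equicontinuous on $Y$, so the convergence is uniform. \qed

\section{Counting}\label{sec:counting}

Write each non-trivial word as $w=ab$ with $a\in\Ac$ and $b\in S$. Let $y^*=bw^+\in Y$, which is the attracting fixed point of $ba$. Then $\ell(w)=r_{ba}(y^*)$ and $e^{-\delta\ell(w)}=p_{ba}(y^*)$. Define
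\[
\Pi=\sum_{a\in\Ac,\,b\in S}r_a(y^*)\,e^{-\delta\ell(ab)}\,\Dc_{\ell(ab)} .
\]
The term indexed by $(a,b)$ has mass $\asymp\norm ae^{-\delta\norm a}e^{-\delta\norm b}$, and sits at $\norm a+\norm b+O(1)$. Call $w$ \emph{interior} if $(w^-,w^+)\in D$, and let $\Pi^\circ$ be the part of $\Pi$ coming from interior words.

Fix a compact $K\supset\overline D\times\{0\}$ with $\pi(K)\supset O$, and let $\nu=\nu_{K,Z_0}$. By Theorem~\ref{thm:excursions} and \eqref{eq:Z0}, there is a finite measure $\nu'$ such that
\begin{equation}\label{eq:nu}
\nu\text{ is finite and }t\nu\preceq\nu'*\Es .
\end{equation}

Theorem~\ref{thm:main} will follow from two propositions. The first compares words with closed orbits, and the second evaluates $\Pi$.

\begin{proposition}\label{prop:coding}
We have $\Pi^\circ\le\Pi_O$, $\ \Pi_O-\Pi^\circ\preceq t\nu$ and $\Pi-\Pi^\circ\preceq t\nu$. If $ab$ is not interior, then $b\in\Gamma(K,Z_0)$. Every word $abw_0$ is interior, and so $\Hs\preceq\Pi^\circ$.
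\end{proposition}

\begin{proposition}\label{prop:trace}
\begin{enumerate}
\item As $s\searrow0$, $\int e^{-st}d\Pi(t)\sim q'(s)/q(s)$.
\item Assume the hypotheses of Theorem~\ref{thm:renewal}. There are numbers $\beta_\eta$, tending to $\beta$ as $\eta\to0$, with the following property. For $\chi\in C_c(\R)$ and $0<\eta<1$, the contribution to $\int\chi(R-t)d\Pi(t)$ of the words $ab$ with $\norm a<(1-\eta)R$ tends to $\beta_\eta\int\chi$ as $R\to\infty$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

Independence of $O$ is Corollary~\ref{cor:windows}. By Theorem~\ref{thm:renewal}, whenever its hypotheses hold there is $C_0$ such that
\begin{equation}\label{eq:twosided}
\Us([t-C_0,t+C_0])\asymp1/L(t)\qquad(t\ge0).
\end{equation}
(For bounded $t$, the lower bound comes from the trivial word.)

\medskip\noindent\emph{Sufficiency.}
Assume (1), (2) and (3). By Corollary~\ref{cor:windows}, $L$ is regularly varying of index $1-\beta$ and $\Es$ is $L$-small. By Lemma~\ref{lem:small}, Theorem~\ref{thm:renewal} applies through (a).

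By \eqref{eq:twosided}, for some $C$ and large $R$, the words with $\norm a\ge(1-\eta)R$ contribute $O(J_{2\eta}\Es(R+C))$ to $\int\chi(R-t)d\Pi(t)$. Letting $R\to\infty$ and then $\eta\to0$, Proposition~\ref{prop:trace}(2) gives $\int\chi(R-t)d\Pi(t)\to\beta\int\chi$.

By \eqref{eq:nu} and Lemma~\ref{lem:small}, $t\nu$ is $L$-small, so $(t\nu)([R,R+1])\to0$. Proposition~\ref{prop:coding} now gives \eqref{eq:local}, and Lemma~\ref{lem:local} gives the asymptotic.

\medskip\noindent\emph{Necessity.}
Assume the asymptotic. By Lemma~\ref{lem:local}, condition (1) and \eqref{eq:local} hold. Thus $\int e^{-st}d\Pi_O\sim\beta/s$. Since $\nu$ is finite, $\int te^{-st}d\nu=o(1/s)$. So Propositions~\ref{prop:coding} and~\ref{prop:trace}(1) give
\[
sq'(s)/q(s)\to\beta .
\]
Integrating, $q$ is regularly varying of index $\beta$ at $0$. The function $q(s)/s=\int_0^\infty e^{-st}\bar F(t)dt$ is non-increasing, so $\beta\le1$. By the Tauberian theorem, $L$ is regularly varying of index $1-\beta$.

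It remains to show that $\Es$ is $L$-small. Since $\Hs\preceq\Pi^\circ\le\Pi_O$, Theorem~\ref{thm:renewal} applies through (b). Since $\Es\preceq\Hs$, \eqref{eq:nu} shows that $\nu([t,t+1])\lesssim1/t$.

Fix a non-negative $\chi\in C_c(\R)$ equal to $1$ on a long interval centered at $0$. By Proposition~\ref{prop:coding}, the non-interior words with $\norm a<(1-\eta)R$ contribute to $\int\chi(R-t)d\Pi(t)$ an amount
\[
\lesssim\Es([0,R])/(\eta R)\lesssim L(R)/(\eta R)\to0 .
\]
So by Proposition~\ref{prop:trace}(2), the interior words with $\norm a<(1-\eta)R$ contribute $\beta_\eta\int\chi+o(1)$. As $\Pi^\circ\le\Pi_O$, the remaining interior words contribute at most $(\beta-\beta_\eta)\int\chi+o(1)$.

These remaining words include all $abw_0$ with $(1-\eta)R\le\norm a\le R$. By \eqref{eq:twosided}, the latter contribute $\gtrsim J_\eta\Es(R)$. Hence $\limsup_RJ_\eta\Es(R)\lesssim\beta-\beta_\eta$, which tends to $0$ with $\eta$. Corollary~\ref{cor:windows} completes the proof. \qed

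\subsection{Proof of Proposition~\ref{prop:coding}}

By Theorem~\ref{thm:markov}, the map $w\mapsto(\pi(w^-,w^+,0),\ell(w))$ is a bijection from the interior words to the pairs $(v,t)$ with $v\in\Delta$, $t>0$ and $\psi^tv=v$. The first return time of $v$ to $\Delta$ is $r_a(y^*)$. The first return times of the points of $c\cap\Delta$ add up to $\ell(c)$, for any closed orbit $c$ meeting $\Delta$. So $\Pi^\circ$ is exactly the part of $\Pi_O$ coming from the orbits which meet $\Delta$.

Suppose a closed orbit $c$ meets $O$ but not $\Delta$, and let $n\ge1$. Choose $v\in K$ above $c$, and $\gamma$ with $\psi^{n\ell(c)}v=\gamma v$. Then $\gamma\in\Gamma(K,Z_0)$, $\norm\gamma=n\ell(c)+O(1)$, and $\gamma$ determines $(c,n)$. Hence $\Pi_O-\Pi^\circ\preceq t\nu$.

Next we claim that a word $w\neq\id$ whose closed orbit meets $\Delta$ is interior. Suppose $(w^-,w^+)\in\gamma D$. For every $n\in\mathbb Z$, the open set $w^n\gamma D$ contains the point $(w^-,w^+)\in\overline D$. So it meets $D$, and $w^n\gamma\in S\cup S^{-1}$. Moreover
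\[
-\sigma((w^n\gamma)^{-1},w^+)=\sigma(w^n\gamma,\gamma^{-1}w^+)=n\ell(w)+\sigma(\gamma,\gamma^{-1}w^+).
\]
For large $n$ this is positive, which forces $w^n\gamma\in S$, and so $w^+\in w^n\gamma D^+\subset D^+$. For very negative $n$ it forces $w^n\gamma\in S^{-1}$, and so $w^-\in w^n\gamma D^-\subset D^-$. This proves the claim.

Thus the closed orbit of a non-interior word $w=ab$ avoids $Z_0$. The points $(w^-,w^+,0)$ and $(bw^-,bw^+,0)$ lie in $\overline D\times\{0\}$ and project to this orbit. They start $K$-segments for $w$ and for $b$ respectively, so $w,b\in\Gamma(K,Z_0)$. In particular $\Pi-\Pi^\circ\preceq t\nu$.

Finally, $w=abw_0$ satisfies $wY\subset D^+$ and $w^{-1}\overline{D^-}\subset D^-$, so it is interior. \qed

\subsection{Proof of Proposition~\ref{prop:trace}}

We may assume $\chi\ge0$. Let $g(t)$ be either $e^{-st}$ with $s\le1$, or $\chi(R-t)$. Let $g^*$ be $e^{-st}$ in the first case, and the indicator of $[R-C,R+C]$, for a large constant $C$, in the second.

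Given $\epsilon>0$, choose a partition of unity $(\varphi_j)$ on $Y$ with sufficiently small supports, and points $y_j\in\operatorname{supp}\varphi_j$. Both $y^*$ and $bay_j$ lie in $baY$. So $\sum_j|\varphi_j(bay_j)-\varphi_j(y^*)|\le\epsilon$ for all but finitely many $(a,b)$. Also $y_j$ is close to $y^*$ whenever $\varphi_j(y^*)\neq0$. For these pairs $(a,b)$, Lemma~\ref{lem:distortion}(2) gives
\begin{multline}\label{eq:trace}
r_a(y^*)p_{ba}(y^*)g(r_{ba}(y^*))=\sum_jr_a(y_j)p_{ba}(y_j)\varphi_j(bay_j)g(r_{ba}(y_j))\\
+O\big(\epsilon\norm ae^{-\delta(\norm a+\norm b)}g^*(\norm a+\norm b)\big).
\end{multline}
The errors sum to $O(\epsilon\int g^*d\Hs)$.

(1) Summed over $a$ and $b$, the main terms of \eqref{eq:trace} give
\[
\sum_j\sum_ar_a(y_j)p_a(y_j)e^{-sr_a(y_j)}\,\Ub_s\varphi_j(ay_j).
\]
By Proposition~\ref{prop:resolvent}(1) and Lemma~\ref{lem:distortion}(2), for small $s$ this equals
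\[
(1+O(\epsilon))\,\frac1{q(s)}\int te^{-st}dF(t)=(1+O(\epsilon))\frac{q'(s)}{q(s)} .
\]
We also have $\int g^*d\Hs\asymp q'(s)/q(s)$. This ratio tends to infinity, so the finitely many exceptional pairs are negligible.

(2) Now the errors sum to $O(\epsilon)$, by (b) in Theorem~\ref{thm:renewal}, and the exceptional pairs contribute nothing for large $R$. The main terms give
\[
\sum_j\sum_{\norm a<(1-\eta)R}r_a(y_j)p_a(y_j)\,\Ub(\varphi_j\otimes\chi)(ay_j,R-r_a(y_j)).
\]
By Theorem~\ref{thm:renewal} and Lemma~\ref{lem:distortion}(2), for large $R$ this equals
\[
(1+O(\epsilon))\,c_\beta\int\chi\cdot\int\sum_{\norm a<(1-\eta)R}\frac{r_a(y)p_a(y)}{L(R-r_a(y))}\,d\Pb(y).
\]
We have $\int_{[0,R]}t\,dF=\int_0^R\bar F-R\bar F(R)\sim\beta L(R)$. So after rescaling by $R$, the measures $tF/L(R)$ converge weakly on bounded intervals to $\beta\,d(t^{1-\beta})$. Also $L(R)/L(R-Rt)\to(1-t)^{\beta-1}$ uniformly on compact subsets of $[0,1)$. Since $\norm a=r_a(y)+O(1)$ and the limit measure has no atom at $1-\eta$, the claim holds with
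\[
\beta_\eta=\beta c_\beta\int_{[0,1-\eta]}(1-t)^{\beta-1}d(t^{1-\beta}).
\]
For $\beta=1$ this equals $1$. For $\beta<1$, as $\eta\to0$ it tends to $\beta c_\beta(1-\beta)\Gam(1-\beta)\Gam(\beta)=\beta$. \qed

\section{Geometrically finite actions}\label{sec:GF}

Suppose $\Gamma$ is geometrically finite. By \cite[Prop.\,2.5]{BCZZ2}, $\Lambda^{(2)}$ is covered by the translates of a compact set, so we can choose $O$ meeting every orbit. Weak conjugacy classes correspond to closed orbits together with a multiplicity. So by \eqref{eq:apriori},
\[
N(R)=\sum_{n\ge1}N_O(R/n)=N_O(R)+O(Re^{\delta R/2}).
\]
It remains to express conditions (2) and (3) of Theorem~\ref{thm:main} in terms of the measures $F_j=\sum_{p\in P_j}e^{-\delta|p|}\Dc_{|p|}$. As before, we may assume that the system is divergent.

\begin{proposition}\label{prop:cusps}
The measures $F_j$ are finite. There are a window $Z$ and constants $c_j>0$ such that $E_Z\preceq\Dc_0+\sum_jtF_j\preceq E_Z$ and
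\[
L_Z(R)=(1+o(1))\sum_jc_j\int\min(t,R)\,dF_j(t)+O(1).
\]
\end{proposition}

\begin{proof}
If there are no parabolic points, then $U$ is compact \cite[Th.\,7.5]{BCZZ2} and we take $Z=U$. Otherwise choose non-negative $\chi_j\in C_c(\Lambda\smallsetminus\{\xi_j\})$ with $\sum_{p\in P_j}\chi_j\circ p=1$ on $\Lambda\smallsetminus\{\xi_j\}$, and let $K_j=\operatorname{supp}\chi_j$. By \ref{B2}, $\sigma(p,\cdot)=\norm p+O(1)=|p|+O(1)$ on $K_j$. The sets $pK_j$ have bounded multiplicity and $\mu(pK_j)\asymp e^{-\delta|p|}$, so $F_j$ is finite.

We use the horoballs of \cite[\S7]{BCZZ2}. These are open $P_j$-invariant sets $H_j\subset\tilde U$, which may be chosen with the following properties.
\begin{itemize}
\item Translates based at distinct parabolic points are disjoint, and $Z=U\smallsetminus\bigcup_j\pi(H_j)$ is compact \cite[Th.\,7.5, Prop.\,7.6]{BCZZ2}. Shrinking the horoballs so that each $H_j$ loses an open set, we may assume that $Z$ is a window.
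\item There is $C$ such that, for $x\in K_j$, $y\in pK_j$ and $x\ne y$, the set $I_{x,y}=\{t:(x,y,t)\in H_j\}$ satisfies
\[
[C,|p|-C]\subset I_{x,y}\subset[-C,|p|+C],
\]
and $|G(x,y)|\le C$ if $I_{x,y}\ne\varnothing$ \cite[Lem.\,8.5]{BCZZ2}. (That lemma assumes $I_{x,y}\ne\varnothing$ throughout, but its proof of the first inclusion does not use this.)
\end{itemize}

The excursions away from $Z$ are the components of the sets $I_{x,y}$. For large $|p|$, one component has length $|p|+O(1)$ and the others have total length $O(1)$. Since $\mu$ and $\bar\mu$ have no atoms, the restriction of $m$ to $\pi(H_j)$ is the push-forward of
\[
\sum_{p\in P_j}\chi_j(x)\chi_j(p^{-1}y)\,\tilde m|_{H_j}.
\]
Any finite set of $p$ contributes a finite measure, carried by excursions of bounded length. For the other $p$, the total weight of the pairs $(x,y)$ is
\[
\omega(p)=\iint\chi_j(x)\chi_j(y)\,e^{\delta G(x,py)-\delta\sigma(p,y)}\,d\bar\mu(x)d\mu(y).
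\]

As $p$ escapes, $pK_j$ and $p^{-1}K_j$ shrink to $\xi_j$. By \eqref{eq:GPS}, for $x,y\in K_j$,
\begin{align*}
\sigma(p,y)-\sigma(p,y_j)&=G(x,py)-G(x,py_j)-G(p^{-1}x,y)+G(p^{-1}x,y_j)\\
&\to G(\xi_j,y_j)-G(\xi_j,y)
\end{align*}
uniformly. Hence $\omega(p)\sim c_je^{-\delta|p|}$ for some $c_j>0$. An excursion of length $l$ contributes $l\Dc_l$ to $E_Z$ and $\min(l,R)$ to $L_Z(R)$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GF}]
By Theorem~\ref{thm:main} and Corollary~\ref{cor:windows}, it suffices to show that \eqref{eq:cusp} is equivalent to conditions (2) and (3) for $Z$ with $\beta=1$. Let $T(R)=\sum_{|p|>R}e^{-\delta|p|}$. By Proposition~\ref{prop:cusps}, $L_Z(R)\asymp\Sigma(R)+RT(R)$.

We first show that $L_Z$ is slowly varying if and only if $\Sigma$ is. This is clear if $\Sigma$ is bounded. Otherwise $L_Z(R)\sim\int_0^RT_1$ for a non-increasing function $T_1\asymp T$. So $L_Z$ is slowly varying exactly when $RT(R)=o(L_Z(R))$, that is, when $RT(R)=o(\Sigma(R))$. This condition implies $\Sigma(2R)-\Sigma(R)=o(\Sigma(R))$. Conversely, if $\Sigma$ is slowly varying, then
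\[
RT(R)\le\sum_{n\ge0}2^{-n}\big(\Sigma(2^{n+1}R)-\Sigma(2^nR)\big)=o(\Sigma(R)).
\]
In this case we also have $L_Z\asymp\Sigma$.

Now \eqref{eq:cusp} implies $\Sigma(R)-\Sigma(R/2)=o(\Sigma(R))$. So on either side of the desired equivalence, $\Sigma$ is slowly varying and $L_Z\asymp\Sigma$. By Proposition~\ref{prop:cusps} and Lemma~\ref{lem:small}, condition (3) then says that $\sum_jtF_j$ is $\Sigma$-small. This is equivalent to \eqref{eq:cusp}, because for fixed $\eta$ the terms of \eqref{eq:cusp} with $|p|<(1-\eta)R$ add up to at most $(\Sigma(R)-\Sigma(R/2))/\Sigma(\eta R)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
By Proposition~\ref{prop:cusps} and Karamata's theorem, $L_Z$ is regularly varying of index $1-\beta$, and $RT(R)\lesssim L_Z(R)$. For fixed $\eta<1/2$ and large $R$, the bound on unit intervals gives
\[
J_\eta\Big(\sum_jtF_j\Big)(R)\lesssim T(R)\sum_{0\le n\le\eta R+1}\frac1{L_Z(n)}\lesssim\frac{\eta R\,T(R)}{L_Z(\eta R)}\lesssim\eta^\beta ,
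\]
where $J_\eta$ is formed with $L_Z$. So $E_Z$ is $L_Z$-small by Lemma~\ref{lem:small}, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}\label{ex:tree}
Let $\theta_n\in[n^{-2},1]$. Put $x_1=\sqrt2$, and $x_n=4^n$ for $n\ge2$. Choose finite groups $1=Q_0\subsetneq Q_1\subsetneq\cdots$ with
\[
\#(Q_n\smallsetminus Q_{n-1})\asymp\theta_ne^{x_n}/x_n ,
\]
and let $P$ be their union. Then $A=\sum_n\#(Q_n\smallsetminus Q_{n-1})e^{-x_n}$ is finite, and we can arrange that $A>1$.

Form a ray of groups with vertex group $Q_n$ at distance $x_n/2$ from the origin, the group of each edge being the smaller of its two vertex groups. At the origin attach an edge of length $\frac12\log A$ with trivial group, ending at a vertex with group $\mathbb Z/2=\langle s\rangle$. The group $\Gamma=P*\mathbb Z/2$ acts properly on the Bass--Serre tree, which is a proper $\mathrm{CAT}(-1)$ space. The Busemann cocycle gives a continuous GPS system. A geodesic ray in the tree either projects eventually onto the ray of groups, or returns infinitely often to the origin. So the action is geometrically finite, with one cusp, whose group is $P$.

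An element $p\in Q_n\smallsetminus Q_{n-1}$ moves the base point by $x_n$, the element $s$ moves it by $\log A$, and displacements add along alternating words. Hence $\delta=1$ and the system is divergent. The periods include the numbers $x_n+\log A$, so they are non-arithmetic. We have $\Sigma(R)\asymp1+\sum_{x_n\le R}\theta_n$. For large $R$ the sum in \eqref{eq:cusp} involves at most one $n$. It is then $O(\theta_n)$, and it is comparable to $\theta_n$ when $R=x_n$. Therefore
\[
N(R)\sim e^R/R\iff\theta_n\to0,\qquad\quad m(U)<\infty\iff\sum_n\theta_n<\infty .
\]
For $\theta_n=1/n$ the prime orbit theorem holds although $m$ is infinite. For $\theta_n=1$, conditions (1) and (2) of Theorem~\ref{thm:main} hold with $\beta=1$, but the prime orbit theorem fails.
\end{example}

\begin{thebibliography}{99}

\bibitem{Aaronson} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Amer. Math. Soc., 1997.

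\bibitem{BGT} N. Bingham, C. Goldie and J. Teugels, \emph{Regular variation}, Cambridge Univ. Press, 1987.

\bibitem{BCZZ1} P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, \emph{Patterson--Sullivan theory for coarse cocycles}, arXiv:2404.09713.

\bibitem{BCZZ2} P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, \emph{Counting, mixing and equidistribution for GPS systems with applications to relatively Anosov groups}, arXiv:2404.09718. (Numbering follows the version with ten sections.)

\bibitem{CD} F. Caravenna and R. Doney, \emph{Local large deviations and the strong renewal theorem}, arXiv:1612.07635.

\bibitem{DOP} F. Dal'bo, J.-P. Otal and M. Peign\'e, \emph{S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. 118 (2000).

\bibitem{DP} F. Dal'bo and M. Peign\'e, \emph{Some negatively curved manifolds with cusps, mixing and counting}, J. Reine Angew. Math. 497 (1998).

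\bibitem{Erickson} K. B. Erickson, \emph{Strong renewal theorems with infinite mean}, Trans. Amer. Math. Soc. 151 (1970).

\bibitem{GL} A. Garsia and J. Lamperti, \emph{A discrete renewal theorem with infinite mean}, Comment. Math. Helv. 37 (1962/63).

\bibitem{Gouezel} S. Gou\"ezel, \emph{Correlation asymptotics from large deviations in dynamical systems with infinite measure}, Colloq. Math. 125 (2011).

\bibitem{GHS} A. Granville, A. Harper and K. Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. 155 (2019).

\bibitem{Lalley} S. Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. 163 (1989).

\bibitem{Margulis} G. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, 2004.

\bibitem{MT} I. Melbourne and D. Terhesiu, \emph{Operator renewal theory and mixing rates for dynamical systems with infinite measure}, Invent. Math. 189 (2012).

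\bibitem{PS} V. Pit and B. Schapira, \emph{Finiteness of Gibbs measures on noncompact manifolds with pinched negative curvature}, Ann. Inst. Fourier 68 (2018).

\bibitem{RL} J. Rivera-Letelier, \emph{A connecting lemma for rational maps satisfying a no-growth condition}, Ergodic Theory Dynam. Systems 27 (2007).

\bibitem{Roblin} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem{ST} B. Schapira and S. Tapie, \emph{Narrow equidistribution and counting of closed geodesics on noncompact manifolds}, arXiv:1907.10898.

\bibitem{Uchiyama} K. Uchiyama, \emph{A renewal theorem for relatively stable variables}, arXiv:1911.10889.

\bibitem{Vidotto} P. Vidotto, \emph{Ergodic properties of some negatively curved manifolds with infinite measure}, arXiv:1707.06056.

\bibitem{Wen} R. Wen, \emph{Finiteness of Bowen--Margulis--Sullivan measure for Gromov--Patterson--Sullivan systems}, arXiv:2604.03982.

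\end{thebibliography}

\end{document}
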